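\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bd}{\langle D\rangle}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Extreme terms of Jones polynomials\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the formula of Bae and Morton for the potential extreme terms
of the bracket polynomial from one inclusion of vector spaces, with no
induction and no intermediate states. A second dimension count replaces
the surfaces in their comparison with Thistlethwaite's bound for the
spread.
\end{abstract}

\section*{Introduction}

Kauffman \cite{K}, Murasugi \cite{Mu} and Thistlethwaite \cite{Th1}
found the highest and lowest terms of the Jones polynomial of an
alternating link, and Lickorish and Thistlethwaite \cite{LT} did the
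same for adequate links. For an arbitrary diagram many states may reach
the highest possible degree, and their contributions may cancel. Bae and
Morton \cite{BM} showed that these states correspond to the independent
sets in an intersection graph of chords, so that the coefficient is a
signed count of independent sets. Manch\'on \cite{Ma} used their formula
to realise arbitrary extreme coefficients, and Gonz\'alez-Meneses,
Manch\'on and Silvero \cite{GMS} lifted it to Khovanov homology.

The proof sketched in \cite{BM}, and given in more detail in \cite{GMS},
changes one splitting at a time. It has four steps. The first finds the
effect of a single change on the number of circles. The second follows a
chain of states to bound the degree. The third reorders the chain, so as
to exclude a bad chord or a bad pair of chords. The fourth is an
induction for the converse, in which the conditions on the chords must
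be checked again on the new circles after each change.

Here we replace these steps by a single comparison. The number of
circles of a state is the dimension of a space $V$, defined by two
equations for each changed crossing. Keeping only the difference of the
two equations gives a space $W\supseteq V$, whose dimension has an
evident bound. This is the degree bound, and the conditions of Bae and
Morton say precisely that certain indicator functions in $W$ lie in $V$.
The proof starts from the definition of the bracket and quotes no other
result about it.

Counting circles by a dimension is an old idea. It appears in the
nullity formula of Cohn and Lempel \cite{CL}, in Zulli's matrix for the
bracket \cite{Z}, and in the use of fixed spaces by Brady and Watt
\cite{BW}. Traldi \cite{Tr} gives the history of the nullity formula,
with a proof in which chords that do not alternate are again treated by
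induction. We need neither that formula nor its matrix. The theorems
below are all in \cite{BM}, and what is offered here is the direct
argument for them. The proof of the main formula is complete by the end
of section 2.

\section{States and chords}

Let $D$ be any link diagram in the plane, with $c$ crossings. At a
crossing, a corner is labelled $A$ if it lies on our left as we leave
along the overcrossing strand, and $B$ if it lies on our right. The
$A$-splitting opens a channel between the two $A$-corners and rounds off
the two $B$-corners. The $B$-splitting does the reverse.

A \emph{state} $s$ chooses one splitting at every crossing. If it makes
$b(s)$ $B$-splittings and leaves $|s|$ circles, its weight is
\[
\varphi_s=A^{c-2b(s)}(-A^2-A^{-2})^{|s|-1},
\]
and Kauffman's bracket is $\bd=\sum_s\varphi_s$. Up to a factor
$\pm A^k$ this is the Jones polynomial in the variable $t=A^{-4}$.

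Let $s_A$ and $s_B$ be the states which use only $A$-splittings and only
$B$-splittings. At each crossing join the two strands of $s_A$ by a
short arc, called an \emph{$A$-chord}. We specify a state $s$ by the set
$C$ of $A$-chords at which it differs from $s_A$, so that $b(s)=|C|$.

\begin{Def}
A set $C$ of $A$-chords, possibly empty, is \emph{independent} if
\begin{itemize}
\item[(i)] no chord of $C$ joins different circles of $s_A$, and
\item[(ii)] no two chords of $C$ have their four ends in alternating
order on one circle.
\end{itemize}
\end{Def}

Shade the regions between the circles of $s_A$ alternately, and orient
each circle with the shading on its left. This is the orientation used
in \cite{DFKLS}. A chord lies in a single region, so the two strands at
its ends $p$ and $q$ run in opposite directions. Hence \emph{the
$B$-splitting joins the strand arriving at $p$ to the strand leaving
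$q$, and the strand arriving at $q$ to the strand leaving $p$}.

\section{The extreme terms}

\begin{theorem}\label{circles}
If the state $s$ is given by the set $C$ of $A$-chords, then
$|s|\le|s_A|+|C|$, with equality if and only if $C$ is independent.
\end{theorem}

\begin{proof}
The ends of the chords of $C$ cut the circles of $s_A$ into pieces, an
uncut circle counting as one piece. Write $p^-$ and $p^+$ for the pieces
which arrive at and leave an end $p$. The circles of $s$ are made of the
same pieces, and a real function $g$ on the set of pieces is constant on
each circle of $s$ exactly when
\begin{equation}\label{glue}
g(p^-)=g(q^+),\qquad g(p^+)=g(q^-)
\end{equation}
for every chord $pq$ of $C$. So the space $V$ of solutions has dimension
$|s|$.

The difference of the two equations says that the jump $g(p^+)-g(p^-)$
at $p$ is the negative of the jump at $q$. Let $W\supseteq V$ be the
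space of functions with this weaker property at every chord of $C$. Such
a function is determined by one value for each circle of $s_A$ and one
jump for each chord, so
\begin{equation}\label{count}
|s|=\dim V\le\dim W\le|s_A|+|C|.
\end{equation}

Now $W$ contains the indicator function of each circle of $s_A$, and
that of the arc from $p$ to $q$ for each chord $pq$ of $C$ with both
ends on one circle (we take one arc for each such chord). These
functions are linearly independent, since each arc has its own jumps and
the circles are disjoint. The indicator of an arc satisfies \eqref{glue}
at its own chord, where the equations read $0=0$ and $1=1$. Elsewhere
the indicators have no jumps, and \eqref{glue} asks only that the circle
or arc contain both ends of the chord or neither. For the circles this
is (i), and for the arcs it is then (ii).

Thus if $C$ is independent, $V$ contains $|s_A|+|C|$ linearly
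independent functions, and equality holds in \eqref{count}. If it is
not, some indicator lies in $W$ but not in $V$, and the first inequality
is strict.
\end{proof}

\begin{Def}
The \emph{Lando graph} $K_A$ has a vertex for each $A$-chord with both
ends on one circle of $s_A$, and an edge for each pair of these chords
whose ends alternate on a circle. Define $K_B$ from $s_B$ in the same
way. For a graph $K$ put $f(K)=\sum_C(-1)^{|C|}$, where $C$ runs over
the sets of pairwise non-adjacent vertices, the empty set included.
\end{Def}

The sets counted by $f(K_A)$ are exactly the independent sets of
$A$-chords.

\begin{theorem}[Bae and Morton]\label{main}
All terms of $\bd$ have degree between
\[
m=-c-2|s_B|+2\qquad\text{and}\qquad M=c+2|s_A|-2.
\]
The coefficient of $A^M$ is $(-1)^{|s_A|-1}f(K_A)$, and that of $A^m$ is
$(-1)^{|s_B|-1}f(K_B)$.
\end{theorem}

\begin{proof}
The leading term of $\varphi_s$ is $(-1)^{|s|-1}A^{c-2|C|+2|s|-2}$. By
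theorem \ref{circles} this is $(-1)^{|s_A|-1}(-1)^{|C|}A^M$ when $C$ is
independent, and has degree less than $M$ otherwise. Summing over $C$
proves the claims about $M$. Those about $m$ follow on taking the mirror
image, which exchanges the two splittings and replaces the variable $A$
by $A^{-1}$.
\end{proof}

The \emph{spread} of $\bd$, its highest degree minus its lowest, is
therefore at most the \emph{extreme states bound}
\begin{equation}\label{spread}
M-m=2c+2(|s_A|+|s_B|-2),
\end{equation}
with equality exactly when $f(K_A)$ and $f(K_B)$ are both non-zero. For
an adequate diagram both graphs are empty, and both coefficients are
$\pm1$.

\begin{remark}
When $s_A$ has only one circle, theorem \ref{circles} is also a case of
Biane's description of non-crossing partitions by permutations
\cite{Bi}.
\end{remark}

\section{The non-alternating skeleton}

Bae and Morton go on to read $K_A$, $K_B$ and the bound \eqref{spread}
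from the non-alternating edges of $D$, and to compare this bound with
one of Thistlethwaite \cite{Th2}. They use Turaev's surface and a second
auxiliary surface. We can do without both.

In this section $D$ is connected, has at least one crossing, and is
\emph{reduced}, meaning that no face has two corners at one crossing. It
then has $c+2$ faces in $S^2$, all discs. An edge is
\emph{non-alternating} if it passes over at both ends or under at both
ends. By the labelling rule, two successive corners of a face have
different labels exactly when the edge between them is non-alternating.

The \emph{skeleton} $G$ is the plane graph with a vertex in each face
that has a non-alternating edge, and an edge across each non-alternating
edge of $D$. It divides each of these faces into sectors, containing in
turn only $A$-corners and only $B$-corners. Pull $G$ apart at its
vertices, keeping together the two edges which bound each $B$-sector.
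The result is a family $G_A$ of closed curves. The $A$-sectors give a
family $G_B$ in the same way.

A circle of $s_A$ runs along edges of $D$ and turns at $B$-corners, so
it follows the boundary of one face until it meets a non-alternating
edge. If it never meets one, it bounds a face with only $B$-corners.
Otherwise it runs along the outer sides of a cycle of $B$-sectors, and
so corresponds to a curve of $G_A$. Every such face and every curve of
$G_A$ arises exactly once. The same holds with $A$ and $B$ exchanged.

Since $D$ is reduced, no chord has both ends on a circle of the first
kind. So $K_A$ can be read from $G_A$ alone: list the $B$-corners in
order along each curve, and join those pairs on the curve which belong
to the same crossing. Independent sets can be chosen on each curve
separately, so $f(K_A)$ is the product of the values of $f$ for the
curves. This is the algorithm of \cite{BM}.

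\begin{theorem}[Bae and Morton]
Suppose that $G$ has $v$ vertices, $e$ edges and $n$ complementary
regions. Then
\[
M-m=4c+2(|G_A|+|G_B|)-2v\le 4c+4(n-1)-2e.
\]
The right-hand side is Thistlethwaite's bound.
\end{theorem}

\begin{proof}
There are $c+2-v$ faces whose corners all have the same label, so
\[
|s_A|+|s_B|=c+2-v+|G_A|+|G_B|.
\]
With \eqref{spread} this gives the equality.

Let $G$ have $r$ components. The sets of edges with even valence at
every vertex form its cycle space over $\mathbb{Z}/2$, which has
dimension $e-v+r=n-1$. Unions of curves of $G_A$ form a subspace of
dimension $|G_A|$, and unions of curves of $G_B$ form one of dimension
$|G_B|$. A set lying in both contains all or none of the edges at each
vertex, so it is a union of components of $G$. The intersection thus has
dimension at most $r$, and
\begin{equation}\label{dual}
|G_A|+|G_B|\le(n-1)+r=2(n-1)+v-e.
\end{equation}
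This is the required inequality.
\end{proof}

\begin{remark}
Inequality \eqref{dual} is the dual state lemma of \cite{K,Mu}, for a
graph whose vertices have any even valence. The count above is Turaev's
homological argument \cite{Tu}, carried out in the graph instead of a
surface.
\end{remark}

\section{Two examples}

In the usual diagram of the Hopf link, $s_A$ has two circles joined by
two chords. For any non-empty $C$ the indicator of either circle lies in
$W$ but not in $V$. Only $s_A$ reaches degree $M=4$, and it gives the
leading term of $\bd=-A^4-A^{-4}$.

Switch one of the crossings. Now $s_A$ is a single circle carrying two
chords with alternating ends. Take $C$ to consist of both, and let
$x_1,x_2,x_3,x_4$ be the values of $g$ on the four pieces in cyclic
order. Then $W$ is given by $x_1+x_3=x_2+x_4$, and has the full
dimension $|s_A|+|C|=3$. However, $V$ consists of the constants, and
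misses the indicator $(1,1,0,0)$ of an arc. The other three sets of
chords are independent, so the coefficient in degree $M=2$ is
$1-1-1=-1$, in agreement with $\bd=-A^2-A^{-2}$.

\end{document}
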